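\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,left=3.5cm,right=3.5cm,bottom=3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\cyc}{\mathsf{cyc}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\CH}{CH}
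\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\length}{length}

\title{A short construction of the relative cycle class map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D$ be an effective Cartier divisor on a separated regular scheme $X$ of finite type over a field.
For affine $D$, a theorem of Iwasa maps the Chow groups with modulus $\CH_*(X|D)$ onto the graded pieces of a coniveau filtration on $K_0(X,D)$.
We give a short proof, which also works when $D$ is not affine.

The proof needs no presentation of $K_0(X,D)$.
Two perfect complexes with an isomorphism along $D$ determine a loop in the cofiber of $K(X)\to K(D)$, and the cycle class map is obtained from two formal rules satisfied by these loops.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

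\subsection{}
Let $X$ be a regular scheme, separated and of finite type over a field.
Filter $K_0(X)$ by dimension of support.
By a theorem of Grothendieck \cite{SGA6}, the assignment $V\mapsto[\cO_V]$ maps $\CH_k(X)$ onto the $k$-th graded piece.

Given an effective Cartier divisor $D$ on $X$, both sides have relative versions.
One is the Chow group with modulus $\CH_k(X|D)$ of Binda and Saito \cite{BS19}.
The other is $K_0(X,D)$, the group $\pi_0$ of the homotopy fiber $K(X,D)$ of $K(X)\to K(D)$.
The purpose of this paper is to give a short proof of the following result.

\begin{theorem}[Theorem \ref{thm:cycle}, Lemma \ref{lem:exhaust}]\label{thm:main}
Let $X$ and $D$ be as above, and let $F_*$ be the coniveau filtration of Definition \ref{def:coniveau}.
For every $k\ge0$, the assignment $V\mapsto\cO_V$ induces a surjective homomorphism
\[
	\cyc\colon\CH_k(X|D)\twoheadrightarrow F_kK_0(X,D)/F_{k-1}K_0(X,D).
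\]
If $D$ is contained in an affine open subscheme of $X$, then $F_{\dim X}K_0(X,D)=K_0(X,D)$.
\end{theorem}

For affine $D$ this is the main theorem of Iwasa \cite[Theorem 1.1]{Iw17}.
Iwasa and Kai \cite{IK18} later constructed the map for separated regular noetherian $X$, and showed that its kernel is of bounded torsion, assuming that $D$ has an affine open neighborhood.
Their construction relies on the description of $K_0(X,D)$ given in \cite{Iw17}.
For zero cycles on quasi-projective varieties, cycle class maps with no affineness assumption are due to Binda--Krishna \cite{BK18} and Gupta--Krishna \cite{GK20}.

\subsection{}
The filtration $F_*$ is defined through triples $(P,\alpha,Q)$, where $P,Q$ are perfect complexes on $X$ and $\alpha$ is an isomorphism between their derived restrictions $P_D,Q_D$ to $D$.
Most of \cite{Iw17} is devoted to presenting $K_0(X,D)$ by such triples, first for vector bundles and then, through an Euler characteristic, for complexes.

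We bypass this step.
A triple directly defines a class $[P,\alpha,Q]\in K_0(X,D)$.
These classes add under composition, and the class of an isomorphism induced by a morphism $f$ on $X$ is minus the class of the cone of $f$.
Nothing else about $K$-theory is needed for the first assertion of Theorem \ref{thm:main}.
Surjectivity follows by writing an isomorphism near $D$ as a fraction.
The relations of $\CH_k(X|D)$ hold because the two cycles to be compared come from the cones of two morphisms with the same restriction to $D$.
In particular, we use neither the localization theorem nor transfers in relative $K$-theory.

Several ingredients are borrowed.
Triples and the argument of Lemma \ref{lem:bundles} go back to Heller \cite{He65} and Bass \cite[Ch.~VII]{Ba68}.
The comparison of the functions $t$ and $t-1$ on a normalized cycle, and the lifting in Lemma \ref{lem:exhaust}, appear in \cite{Iw17}.
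The fractions in Lemma \ref{lem:sheaves} are standard, cf.\ \cite[5.2.3]{TT90}.
No result of \cite{Iw17} or \cite{IK18} is assumed.

The paper is arranged as follows.
We define the class of a triple in \S\ref{sec:triples} and prove Theorem \ref{thm:main} in \S\ref{sec:cycle}.
The last section, \S\ref{sec:comparison}, is not used in the proof.
It compares our classes with those of \cite{Iw17}, where $K_0(X,D)$ is identified with a group $K_0^\perf(X,D)$ given by generators and relations.
An example of Ferrand shows that this identification can fail for non-reduced $D$.
The theorem is unaffected, since we prove it for both groups.

\section{Relative $K_0$ and perfect complexes}\label{sec:triples}

Throughout the paper, $X$ and $D$ are as in Theorem \ref{thm:main} and $\iota\colon D\hookrightarrow X$ is the inclusion.
For a scheme $S$, we write $\Perf(S)$ for the stable $\infty$-category of perfect complexes and $\Dperf(S)$ for its homotopy category.
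We abbreviate $L\iota^*P$ and $L\iota^*f$ to $P_D$ and $f_D$.
The scheme $X$, and hence $D$, has an ample family of line bundles \cite[II 2.2.7.1]{SGA6}.
For $U$ open in $X$, regularity identifies $\Dperf(U)$ with the bounded derived category of coherent sheaves on $U$.

\subsection{The class of a triple}

We recall the foundational facts that we need.
\begin{enumerate}[(K1)]
\item The $K$-theory spectrum of a small stable $\infty$-category $\cC$ is functorial for exact functors.
There is a natural map $\cC^\simeq\to\Omega^\infty K(\cC)$, so objects give points and equivalences give paths.
The class of an object in $\pi_0K(\cC)$ is additive on cofiber sequences \cite[\S7]{BGT13}.
\item If $S$ has an ample family of line bundles, then $K(S)=K(\Perf(S))$ agrees with the $K$-theory of vector bundles on $S$ \cite[3.9]{TT90}, \cite[\S7]{BGT13}.
If $S=\Spec B$, then vector bundles with the same class in $K_0(S)$ are stably isomorphic, and every element of $K_1(S)$ is represented by the loop of some $g\in\GL_n(B)$ \cite[Ch.~II--IV]{We13}.
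\end{enumerate}

Let $C$ be the cofiber of $K(X)\to K(D)$, so that $K(X,D)\simeq\Omega C$ and $K_0(X,D)=\pi_1C$.
The composite $K(X)\to K(D)\to C$ comes with a null-homotopy $h$.
For each perfect complex $P$ on $X$, it gives a path $h_P$ in $\Omega^\infty C$ from the base point to the image of $P_D$.

\begin{definition}\label{def:class}
A \textit{triple} $(P,\alpha,Q)$ consists of $P,Q\in\Dperf(X)$ and an isomorphism $\alpha\colon P_D\to Q_D$ in $\Dperf(D)$.
By (K1), $\alpha$ determines a homotopy class of paths in $\Omega^\infty C$.
The \textit{class} of the triple is the class of the concatenated loop
\[
	[P,\alpha,Q]:=[h_P\cdot\alpha\cdot h_Q^{-1}]\in\pi_1C=K_0(X,D).
\]
If $P_D\simeq0$, for instance if the support of $P$ misses $D$, we put $\cl{P}:=[P,0,0]$.
\end{definition}

\subsection{Basic properties}

\begin{proposition}\label{prop:rules}
The classes of triples satisfy the following rules.
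\begin{enumerate}[label={\upshape(\alph*)}]
\item $[P,\beta\alpha,R]=[P,\alpha,Q]+[Q,\beta,R]$. In particular, $[Q,1,Q]=0$.
\item If $P\xrightarrow{f}Q\to N\to P[1]$ is an exact triangle in $\Dperf(X)$ with $N_D\simeq0$, then
\[
	[P,f_D,Q]=-\cl{N}.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
For (a), cancel $h_Q^{-1}\cdot h_Q$ in the product of the two loops.

For (b), consider the stable $\infty$-category of triples
\[
	\cR:=\Perf(X)\times_{\Perf(D)}\Perf(X),
\]
in which cofibers are computed componentwise.
Its two projections give two maps $K(\cR)\to K(X)\to K(D)\to C$.
Each is null-homotopic by $h$, and they are homotopic to each other because the two functors $\cR\to\Perf(D)$ are equivalent.
Concatenating these three homotopies gives a map of spectra $K(\cR)\to\Omega C$.
By the naturality in (K1), it sends the point $(P,\alpha,Q)$ to the loop of Definition \ref{def:class}.
Thus the class of a triple is additive on cofiber sequences in $\cR$.
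Now lift $f$ to $\Perf(X)$ and apply this to the cofiber sequence
\begin{equation}\label{eq:cofiber}
	(P,f_D,Q)\xrightarrow{(f,1)}(Q,1,Q)\longrightarrow(N,0,0),
\end{equation}
whose middle term has class zero.
\end{proof}

\begin{corollary}\label{cor:additive}
On complexes whose supports miss $D$, the class $\cl{-}$ is additive on exact triangles.
In particular, $\cl{P}=\sum_i(-1)^i\cl{H_iP}$.
\end{corollary}
\begin{proof}
For such a triangle $P\to Q\to N\to P[1]$, rules (a) and (b) give $\cl{P}=[P,0,Q]+\cl{Q}=-\cl{N}+\cl{Q}$.
The formula follows by truncation.
\end{proof}

The next lemma is needed only for the second assertion of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:bundles}
If $D$ is affine, then $K_0(X,D)$ is generated by the classes $[E,\alpha,E']$ in which $E$ and $E'$ are vector bundles.
\end{lemma}
\begin{proof}
Consider the exact sequence
\[
	K_1(D)\xrightarrow{\partial}K_0(X,D)\xrightarrow{\epsilon}K_0(X)\to K_0(D).
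\]
The map $\partial$ is induced by $K(D)\to C$, so $\partial[g]=[\cO_X^n,g,\cO_X^n]$ for $g\in\GL_n(\cO(D))$.
The space $\Omega^\infty K(X)$ is the homotopy fiber of $\Omega^\infty K(D)\to\Omega^\infty C$, with $P$ corresponding to the point $(P_D,h_P)$.
The loop $h_P\cdot\alpha\cdot h_Q^{-1}$ moves $(Q_D,h_Q)$ to $(Q_D,h_P\cdot\alpha)$, which lies in the component of $P$.
Hence $\epsilon[P,\alpha,Q]=[P]-[Q]$, which also fixes our sign convention for $K(X,D)\simeq\Omega C$.

Let $x\in K_0(X,D)$, and write $\epsilon(x)=[E]-[E']$ with vector bundles $E,E'$.
Then $[E_D]=[E'_D]$.
By (K2), after adding the same trivial bundle to $E$ and $E'$, there is an isomorphism $\alpha\colon E_D\to E'_D$.
The element $x-[E,\alpha,E']$ is killed by $\epsilon$, so by (K2) it equals $\partial[g]$ for some $g\in\GL_n(\cO(D))$.
\end{proof}

\section{Relative cycle class map}\label{sec:cycle}

\subsection{Coniveau filtration}

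The following is the filtration of \cite[Definition 4.3]{Iw17}.
By convention, $\dim\emptyset=-1$.

\begin{definition}\label{def:coniveau}
For $k\ge-1$, let $F_k=F_kK_0(X,D)$ be the subgroup generated by the classes $[P,\alpha,Q]$ with the following property:
there is an open $U\supset D$ with $\dim(X\setminus U)\le k$ such that $\alpha$ is the restriction of an isomorphism $\tilde\alpha\colon P|_U\to Q|_U$ in $\Dperf(U)$.
\end{definition}

\begin{lemma}\label{lem:exhaust}
If $D$ is contained in an affine open subscheme $U$ of $X$, then $F_{\dim X}=K_0(X,D)$.
\end{lemma}
\begin{proof}
The scheme $D$ is affine, so by Lemma \ref{lem:bundles} it is enough to treat a triple $(E,\alpha,E')$ of vector bundles.
As $E|_U$ is projective, $\alpha$ lifts to a map $E|_U\to E'|_U$.
A map of vector bundles that is bijective on the fiber at a point is invertible near that point.
So the lift is invertible on an open set containing $D$.
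\end{proof}

Let $\mathsf{M}_k$ be the category of coherent sheaves on $X$ whose support misses $D$ and has dimension at most $k$.

\begin{lemma}\label{lem:sheaves}
The group $F_k$ is generated by the classes $\cl{\cF}$ with $\cF\in\mathsf{M}_k$.
\end{lemma}
\begin{proof}
Such a class lies in $F_k$: take for $U$ the complement of the support.
Conversely, let $(P,\alpha,Q)$, $U$ and $\tilde\alpha$ be as in Definition \ref{def:coniveau}, and let $j\colon U\hookrightarrow X$ be the inclusion.
Represent $P$ and $Q$ by bounded complexes of coherent sheaves, and $\tilde\alpha$ by quasi-isomorphisms $j^*P\leftarrow R'\to j^*Q$ of such complexes on $U$.

The fiber product of $j_*R'$ and $P\oplus Q$ over $j_*j^*(P\oplus Q)$ is a bounded complex of quasi-coherent sheaves restricting to $R'$.
It is the filtered union of its coherent subcomplexes, so one of these, say $R$, already restricts to $R'$.
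We obtain maps $P\xleftarrow{a}R\xrightarrow{b}Q$ that are quasi-isomorphisms on $U$ and satisfy $\alpha a_D=b_D$.
By Proposition \ref{prop:rules},
\[
	[P,\alpha,Q]=[R,b_D,Q]-[R,a_D,P]=\cl{\cone a}-\cl{\cone b}.
\]
The homology sheaves of both cones lie in $\mathsf{M}_k$, and Corollary \ref{cor:additive} finishes the proof.
\end{proof}

Let $Z_k(X|D)$ be the group of $k$-cycles on $X$ with support disjoint from $D$.
Define $\cyc\colon Z_k(X|D)\to F_k/F_{k-1}$ by $[V]\mapsto\cl{\cO_V}$.
A sheaf $\cF\in\mathsf{M}_k$ has a cycle
\[
	z_k(\cF):=\sum_V\length(\cF_{\eta_V})\,[V]\in Z_k(X|D),
\]
where $V$ runs over the $k$-dimensional components of its support and $\eta_V$ is the generic point of $V$.

\begin{lemma}\label{lem:devissage}
For $k\ge0$ and $\cF\in\mathsf{M}_k$, we have $\cl{\cF}=\cyc(z_k(\cF))$ in $F_k/F_{k-1}$.
\end{lemma}
\begin{proof}
Both sides are additive on short exact sequences in $\mathsf{M}_k$.
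Every coherent sheaf has a finite filtration whose subquotients are non-zero ideals $\cI\subset\cO_V$ of integral closed subschemes $V$ of its support \cite[Tag 01YF]{St}.
So let $\cF=\cI$.
If $\dim V<k$, both sides vanish.
If $\dim V=k$, then $z_k(\cI)=[V]$ and $\cl{\cO_V}-\cl{\cI}=\cl{\cO_V/\cI}\in F_{k-1}$.
\end{proof}

\subsection{Chow group with modulus}

Let $V\subset X\times\PP^1$ be an integral closed subscheme of dimension $k+1$ dominating $\PP^1$.
Let $W$ be its normalization, with projections $q\colon W\to X$ and $t\colon W\to\PP^1$.
For $a\in\{0,1,\infty\}$, denote the fibers over $a$ by $V_a\subset X$ and $W_a\subset W$.
The \textit{modulus condition} on $V$ is the inequality of Cartier divisors
\begin{equation}\label{eq:modulus}
	q^*D\le W_\infty.
\end{equation}
It implies that $V_0$ and $V_1$ miss $D$.
They are of pure dimension $k$ or empty.

\begin{definition}[\cite{BS19}]
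The group $\CH_k(X|D)$ is $Z_k(X|D)$ modulo the cycles $[V_0]-[V_1]$, where $V$ satisfies the modulus condition and $[V_a]=z_k(\cO_{V_a})$.
\end{definition}

\begin{theorem}\label{thm:cycle}
For every $k\ge0$, the map $\cyc$ induces a surjection $\CH_k(X|D)\twoheadrightarrow F_k/F_{k-1}$.
\end{theorem}
\begin{proof}
Lemmas \ref{lem:sheaves} and \ref{lem:devissage} show that $\cyc$ is surjective on $Z_k(X|D)$.
Let $V$ satisfy the modulus condition, and put $L:=\cO_W(W_\infty)$.
For $a=0,1$, the rational function $t-a$ is a section of $L$ with divisor $W_a$, and $L$ is trivial along $W_a$.
This gives exact sequences
\[
	0\to\cO_W\xrightarrow{t-a}L\to\cO_{W_a}\to0.
\]
The map $q$ is proper, and it is finite on $W_a$.
Applying $Rq_*$, we get exact triangles in $\Dperf(X)$
\[
	P\xrightarrow{f_a}Q\to\cF_a\to P[1],
\]
where $P=Rq_*\cO_W$, $Q=Rq_*L$ and $\cF_a=q_*\cO_{W_a}\in\mathsf{M}_k$.

By \eqref{eq:modulus}, the difference $t-(t-1)=1$ is a section of the subsheaf $L\otimes q^*\cO_X(-D)$ of $L$.
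By the projection formula, $f_0-f_1$ therefore factors through
\[
	1\otimes\sigma\colon Q\otimes\cO_X(-D)\to Q,
\]
where $\sigma\colon\cO_X(-D)\to\cO_X$ is the inclusion.
Since $\sigma_D=0$, we get $(f_0)_D=(f_1)_D$.
Proposition \ref{prop:rules}(b) now gives
\[
	\cl{\cF_0}=-[P,(f_0)_D,Q]=-[P,(f_1)_D,Q]=\cl{\cF_1}.
\]

By Lemma \ref{lem:devissage}, it remains to check that $z_k(\cF_a)=[V_a]$.
Let $A$ be the one-dimensional local ring of $V$ at a generic point of $V_a$, let $B$ be its normalization, and put $u=t-a$.
The two multiplicities are the $A$-lengths of $B/uB$ and $A/uA$.
The module $B/A$ has finite length, so the kernel and cokernel of $u$ on it have the same length.
By the snake lemma, the multiplicities agree.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Relative $K_0$ of derived categories}\label{sec:comparison}

A morphism of triples is a pair of morphisms in $\Dperf(X)$ commuting with the given isomorphisms in $\Dperf(D)$.
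The group $K_0^\perf(X,D)$ of \cite[Definition 3.1]{Iw17} is generated by the triples, subject to rule (a) and to additivity on every triangle of triples whose two components are exact.
Rule (b) holds in this group too, by \eqref{eq:cofiber}.
Since Theorem \ref{thm:cycle} was deduced from (a) and (b) alone, it is also valid for $K_0^\perf(X,D)$.

\begin{proposition}\label{prop:strict}
Suppose that $D$ is affine.
For every triple $(P,\alpha,Q)$ there are finitely many triples of vector bundles $(E_n,\alpha_n,E_n')$ such that
\[
	[P,\alpha,Q]=\sum_n(-1)^n[E_n,\alpha_n,E'_n]
\]
both in $K_0(X,D)$ and in $K_0^\perf(X,D)$.
\end{proposition}
\begin{proof}
By (a) and (b), isomorphic triples have the same class.
So we may take $P,Q$ to be bounded complexes of vector bundles and, as $D$ is affine, $\alpha$ to be a chain homotopy equivalence.
Put $I=\cone(1_P)$ and $N=\cone\alpha$.
The map $\alpha$ and the inclusion $P\to I$ give an exact sequence
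\[
	0\to P_D\to Q_D\oplus I_D\to N\to0.
\]
Write $T_n(M)$ for the complex $M\xrightarrow{1}M$ in degrees $n+1$ and $n$.
Being a bounded acyclic complex of projectives, $N$ is a finite sum $\bigoplus T_n(M_n)$ with $M_n$ projective.
Hence the sequence splits, and $P_D\oplus N\cong Q_D\oplus I_D$.

Each $N_n\cong M_n\oplus M_{n-1}$ is the restriction of a vector bundle on $X$.
So is $L_n:=N_{n-1}\oplus N_{n-3}\oplus\dotsb$, and $M_n\oplus L_n\cong L_{n+1}$.
Adding $T_n(L_n)$ to both sides for each $n$ with $M_n\ne0$, we obtain an isomorphism of complexes
\[
	P_D\oplus\bigoplus T_n(L_{n+1})\cong Q_D\oplus I_D\oplus\bigoplus T_n(L_n).
\]
It represents $\alpha$, and all the extra summands are restrictions of contractible complexes of vector bundles on $X$.
We may thus assume that $\alpha$ is an isomorphism of complexes.
Naive truncations then give both cofiber sequences in $\cR$ and exact triangles of triples, and the formula follows with $E_n=P_n$ and $E'_n=Q_n$.
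\end{proof}

Two consequences follow.
First, Lemma \ref{lem:exhaust}, and hence all of Theorem \ref{thm:main}, holds for $K_0^\perf(X,D)$.
Second, for affine $D$, a homomorphism between the two groups that matches the triples of vector bundles matches all triples.
The identification in \cite[Theorem 4.1]{Iw17} is defined by such a matching.
So, whenever it holds, it gives the same filtration and the same cycle class map as ours.

The following variant of Ferrand's example \cite{Fe05} shows that the two groups should be distinguished when $D$ is not reduced.

\begin{example}
Let $X=\Spec\kappa[s]$ for a field $\kappa$, let $D=\{s^2=0\}$, and put $u=1+s$.
Consider the exact triangle $\cO_X\xrightarrow{s}\cO_X\to N\xrightarrow{\delta}\cO_X[1]$.
On $D$ we have $su=s$, and $u[1]\circ\delta_D=\delta_D$ because $s[1]\circ\delta=0$.
Two copies of the triangle therefore form a triangle of triples
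\[
	(\cO_X,u,\cO_X)\to(\cO_X,1,\cO_X)\to(N,1,N)\to(\cO_X,u,\cO_X)[1].
\]
It follows that $[\cO_X,u,\cO_X]=0$ in $K_0^\perf(X,D)$.
In $K_0(X,D)$ this class is $\partial[u]$, which is non-zero because $u$ does not come from $K_1(X)=\kappa^\times$.
\end{example}

\end{document}
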